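\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\wP}{\widehat P}
\newcommand{\defd}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}

\title{Equivariant formality of isotropic circle actions\\ via the Gysin sequence}
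\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlson classified the circle subgroups $S$ of a compact, connected Lie group $G$ which act equivariantly formally on $G/S$. We give a short proof that does not require the cohomology ring of $G/S$. The Euler class of $G\to G/S$ has square zero, so the Gysin sequence bounds the total Betti number of $G/S$ from above, and comparison with Borel's lower bound decides every case.

We also give brief proofs of Carlson's reduction theorems and of the Leray--Koszul description of $H^*(G/S;\Q)$. The classification uses neither.
\end{abstract}

\section{Introduction}

An action of a compact Lie group $K$ on a space $X$ is \defd{equivariantly formal} if each rational cohomology class of $X$ extends over the Borel construction $X_K=EK\times_K X$. When $K$ is a closed, connected subgroup of a compact Lie group $G$ and its left action on $G/K$ has this property, the pair $(G,K)$ is called \defd{isotropy-formal}. Pairs of equal rank are examples, as are generalized symmetric pairs~\cite{GN}, and the pairs of corank one have been classified~\cite{CH}.

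At the other end of the range of ranks lies the main theorem of Carlson's paper~\cite{Ca}, which settles the case of a circle. Our purpose is to simplify its proof. Following Carlson, say a circle $S\leq G$ is \defd{reflected} in $G$ if some $g\in G$ satisfies $gsg^{-1}=s^{-1}$ for all $s\in S$. Write $G'$ for the commutator subgroup. The topological content of the theorem is a trichotomy.

\begin{proposition}[{Carlson \cite[Prop.~1.4]{Ca}}]\label{tri}
A circle $S$ in a compact, connected Lie group $G$ satisfies exactly one of the following.
\begin{enumerate}
\item[1.] The restriction $H^1(G;\Q)\to H^1(S;\Q)$ is onto, and $S$ is not reflected.
\item[2a.] The restriction is zero, and $S$ is reflected.
\item[2b.] The restriction is zero, and $S$ is not reflected.
\end{enumerate}
Case 1 occurs precisely when $S\not\leq G'$. The pair $(G,S)$ is isotropy-formal in cases 1 and 2a, and is not in case 2b.
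\end{proposition}

Listing the reflected circles turns this into a classification.

\begin{theorem}[{Carlson \cite[Thm.~1.5]{Ca}}]\label{main}
Let $S$ be a circle in a compact, connected Lie group $G$. If $S\not\leq G'$, then $(G,S)$ is isotropy-formal. If $S\leq G'$, write the universal cover of $G'$ as a product of simple groups $K_j$, let $S_j\leq K_j$ be the projections of the circle covering $S$, and choose maximal tori $T_j\geq S_j$. Then $(G,S)$ is isotropy-formal if and only if each $S_j$ is inverted by an element of the Weyl group of $(K_j,T_j)$. The following table says when this happens.
\end{theorem}

\begin{center}
\begin{tabular}{l|l}
Type of $K_j$ & Condition on $S_j$\\
\hline
$B_n,\ C_n,\ D_{2n},\ G_2,\ F_4,\ E_7,\ E_8$ & none\\
$A_n$ & its multiset $J$ of weights on $\CC^{n+1}$ equals $-J$\\
$D_{2n+1}$ & it lies in a subgroup of type $D_{2n}$\\
$E_6$ & it lies in a subgroup of type $D_4$
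\end{tabular}
\end{center}

Our proof of Proposition~\ref{tri} comes down to one line. Let $N\leq\{\pm1\}$ be the group of automorphisms of $S$ induced by conjugation in $G$, and let the Euler class $e$ of $G\to G/S$ act on $H^*(G/S;\Q)$ by multiplication. Then
\begin{equation}\label{key}
|N|\ \leq\ \frac{\dim H^*(G/S;\Q)}{2^{\rk G-1}}\ =\ 1+\frac{\dim\im e}{\dim\ker e}\ \leq\ 2 .
\end{equation}
The first inequality is Borel's, and is an equality exactly for isotropy-formal pairs. The equation comes from the Gysin sequence, and the last inequality from $e^2=0$. So a reflected circle always gives an isotropy-formal pair, and an unreflected one does just when $e=0$.

The complete proof of Theorem~\ref{main} consists of Sections~\ref{sec:dim} and~\ref{sec:circle}. The remaining proofs, which may be skipped, concern the other principal results of~\cite{Ca}. Appendix~\ref{sec:ring} recovers the ring $H^*(G/S;\Q)$, and Sections~\ref{sec:toral} and~\ref{sec:total} establish the following reductions. A subscript $0$ denotes the identity component.

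\begin{theorem}[{Carlson \cite[Thms.~1.1--1.3]{Ca}}]\label{red}
Let $K$ be a closed, connected subgroup of a compact Lie group $G$, and $S$ a maximal torus of $K$. Isotropy-formality of $(G,K)$ is equivalent to (a) below, and for connected $G$ also to each of (b) and (c).
\begin{enumerate}
\item[(a)] The pair $(G,S)$ is isotropy-formal.
\item[(b)] The pair $\big(\widetilde G,(p^{-1}K)_0\big)$ is isotropy-formal, where $p\colon\widetilde G\to G$ is any given connected covering group of finite degree.
\item[(c)] The pair $\big(G',(K\cap G')_0\big)$ is isotropy-formal, and the inclusion $N_G(S)\leq N_G\big((S\cap G')_0\big)$ is bijective on components.
\end{enumerate}
\end{theorem}

\section{Background}

From now on cohomology has rational coefficients, and $h(X)=\dim H^*X$ is the total Betti number. Normalizers and centralizers are written $N_G(-)$ and $Z_G(-)$, and Lie algebras in Fraktur. Besides the Gysin sequence and the Whitney formula for Chern classes~\cite[\S\S12,~14]{MS}, the classification needs two theorems from topology.

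\begin{theorem}[{Borel \cite[IV.5.5, XII.3.4]{Bo60}}]\label{borel}
If a torus $S$ acts smoothly on a closed manifold $X$, then $h(X^S)\leq h(X)$, with equality if and only if the action is equivariantly formal.
\end{theorem}

\begin{theorem}[Hopf \cite{Ho40,Ho41}]\label{hopf}
The cohomology of a compact, connected Lie group $G$ is an exterior algebra on $\rk G$ generators of odd degree. In particular, $h(G)=2^{\rk G}$.
\end{theorem}

We also use the basic structure theory of a compact, connected Lie group $G$~\cite[Chs.~IV--V]{BtD}. The centralizer of a torus is connected. The quotient $G/G'$ is a torus, finitely covered by $Z(G)_0$, and $G'$ is connected with finite center and finite fundamental group. Elements of a maximal torus which are conjugate in $G$ are conjugate under the Weyl group. Finally, the Weyl group permutes the chambers simply transitively, and each of its orbits meets each closed chamber exactly once.

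\subsection{Earlier work}

We know of three earlier routes to the criterion of Proposition~\ref{tri}. Carlson's also begins with Theorems~\ref{borel} and~\ref{hopf}, but then determines the whole ring $H^*(G/S)$, proving a result announced by Leray~\cite{Le} and Koszul~\cite{Ko}. That computation~\cite[App.~A]{Ca} calls on Borel's transgression theorem, the Cartan algebra of a homogeneous space, the splitting off of its Samelson space, the Chern--Weil homomorphism, and Chevalley's restriction theorem. A second route~\cite[\S2.1]{Ca} passes through the criterion of Shiga and Takahashi~\cite{ST}, as strengthened by Carlson and Fok~\cite{CF}; it requires the formality of $G/S$ and information on the image of $H^*BG\to H^*BS$. Most recently, Fok~\cite[Thm.~1.2]{Fok} obtained the semisimple case from a regularity criterion for the image of the representation ring of $G$ in that of $S$. This rests in turn on a $K$-theoretic characterization of equivariant formality and on the theorem of~\cite{CF} that isotropy-formality implies formality. The present proof dispenses with all the tools just listed other than Theorems~\ref{borel} and~\ref{hopf}.

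Several of its ingredients are old, although we prove them here. The count of fixed points in Lemma~\ref{dim} appears in~\cite{ST,GN,Ca}. The relation $e^2=0$ is Koszul's. We obtain it by Borel and Hirzebruch's method of reading characteristic classes from weights~\cite{BH}; the sum of squares that arises is essentially the Killing form, whose use for this purpose Carlson credits to Wolak. The use of the longest element of the Weyl group is due to Taylor~\cite{Ta}. What we add is the observation that $e^2=0$ by itself gives an upper bound meeting Borel's lower bound, so that the ring need never be computed. We also treat $E_6$ by comparing dimensions, in place of the passage through $F_4$ in~\cite{Ca}.

\section{Reductions}

Only the first of the three subsections is needed later.

\subsection{The dimension criterion}\label{sec:dim}

Let $S$ be a torus in a compact, connected Lie group $G$. The compact group $N=N_G(S)/Z_G(S)$ embeds in the discrete group $\Aut S$, so it is finite. Since $Z_G(S)$ is connected, $N=\pi_0N_G(S)$. Put
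\[
q(G,S)=h(G/S)\big/2^{\rk G-\dim S}.
\]

\begin{lemma}\label{dim}
One has $|N|\leq q(G,S)$, with equality if and only if $(G,S)$ is isotropy-formal.
\end{lemma}

\begin{proof}
A coset $gS$ is fixed by $S$ just if $g^{-1}Sg\leq S$, that is, if $g\in N_G(S)$. The fixed set therefore consists of $|N|$ copies of $Z_G(S)/S$, a compact, connected group of rank $\rk G-\dim S$. Its total Betti number is $|N|\,2^{\rk G-\dim S}$ by Theorem~\ref{hopf}. Now apply Theorem~\ref{borel}.
\end{proof}

\subsection{Toral isotropy}\label{sec:toral}

The passage from $K$ to $S$ can be made on both sides of $G$ at once by the Leray--Hirsch theorem~\cite[Thm.~4D.1]{Ha}. We use the classical fact that $H^*BS\to H^*(K/S)$ is surjective when $S$ is a maximal torus of a compact, connected Lie group $K$~\cite[\S26]{Bo53}.

\begin{proof}[Proof of Theorem~\ref{red}(a)]
Choose homogeneous classes $b_0=1,b_1,\dots,b_m\in H^*BS$ restricting to a basis of $H^*(K/S)$. The group $K\times K$ acts freely on $EK\times G$ by $(x,g)(k,k')=(xk,k^{-1}gk')$, and the quotients by $S\times S$ and $K\times K$ are $(G/S)_S$ and $(G/K)_K$. Thus the columns of
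\[
\begin{array}{ccc}
G/S&\longrightarrow&(G/S)_S\\
\downarrow&&\downarrow\\
G/K&\longrightarrow&(G/K)_K
\end{array}
\]
are bundles with fibers $K/S$ and $K/S\times K/S$. By Leray--Hirsch, $H^*(G/S)$ is free over $H^*(G/K)$ on the characteristic classes $b_j$, and $H^*\big((G/S)_S\big)$ is free over $H^*\big((G/K)_K\big)$ on the characteristic classes $b_i\otimes b_j$. The first tensor factor comes from the base of the Borel fibration, so restriction to $G/S$ sends $b_i\otimes b_j$ to $b_j$ if $i=0$ and to zero otherwise. Hence if the bottom row has image $I$ in cohomology, the top row has image $\bigoplus_j Ib_j$. This is all of $H^*(G/S)$ if and only if $I=H^*(G/K)$.
\end{proof}

\subsection{Change of total group}\label{sec:total}

The covering arguments of~\cite[\S3]{Ca} can be merged into one.

\begin{lemma}\label{cover}
Let $\phi\colon G_1\to G$ be a homomorphism of compact, connected Lie groups with finite kernel, $S\leq G$ a torus with $\phi_*\fg_1+\fs=\fg$, and $S_1=(\phi^{-1}S)_0$. Then $h(G_1/S_1)=h(G/S)$.
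\end{lemma}

\begin{proof}
The $G_1$-orbit of the base point of $G/S$ is open and closed, so $G/S=G_1/\Gamma$ for $\Gamma=\phi^{-1}S$. Since $\phi_*$ is injective and $S$ abelian, $\Gamma$ centralizes $S_1$. So $S_1$ is a torus and $\Gamma$ lies in the connected group $Z_{G_1}(S_1)$, which acts on the right of $G_1/S_1$. The deck group $\Gamma/S_1$ of $G_1/S_1\to G/S$ thus acts trivially on cohomology, and the claim follows by transfer~\cite[Prop.~3G.1]{Ha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}(b),(c)]
The torus $(p^{-1}S)_0$ is maximal in $(p^{-1}K)_0$, and $S'=(S\cap G')_0$ is maximal in $(K\cap G')_0$ because $\fk\cap\fg'$ is an ideal of $\fk$. By (a) we may therefore assume $K=S$.

Passing to $\widetilde G$ preserves $q$ by Lemma~\ref{cover}. It also preserves $N$, which depends only on the adjoint action. So Lemma~\ref{dim} gives (b).

For (c), choose a central torus $A$ whose Lie algebra is complementary to $\fg'+\fs$ in $\fg$. Lemma~\ref{cover}, applied to $G'\times A\to G$, gives $h(G/S)=2^{\dim A}h(G'/S')$. As $\rk G-\dim S=\dim A+\rk G'-\dim S'$, we find $q(G,S)=q(G',S')$. Since $G=G'Z(G)$, the groups $G$ and $G'$ induce the same group $N'$ of automorphisms of $S'$. Restriction $N\to N'$ is injective, since $N$ acts orthogonally on $\fs$ and trivially on $\fs/\fs'\leq\fg/\fg'$. Hence
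\[
|N|\leq|N'|\leq q(G',S')=q(G,S).
\]
By Lemma~\ref{dim}, the pair $(G,S)$ is isotropy-formal just if both inequalities are equalities, which is condition (c).
\end{proof}

\section{Circular isotropy}\label{sec:circle}

In this section $G$ is a compact, connected Lie group of rank $r$ and $S\leq G$ is a circle.

\subsection{The trichotomy}

Identify $S$ with $\mathrm U(1)$. Then $G\to G/S$ is the unit circle bundle of the line bundle $L=G\times_S\CC$, and its Euler class is $e=c_1(L)\in H^2(G/S)$.

\begin{lemma}\label{euler}
If $S\not\leq G'$, then $e=0$ and $H^1G\to H^1S$ is onto. If $S\leq G'$, then $e\neq0$ and $H^1G\to H^1S$ is zero. In both cases $e^2=0$.
\end{lemma}

\begin{proof}
In the Gysin sequence $H^1G\to H^0(G/S)\xrightarrow{\,e\,}H^2(G/S)$, the first map is evaluation on the fiber $S$. So $e=0$ if and only if $H^1G\to H^1S$ is onto.

Let $V$ be a complex representation of $G$, with weights $a_1,\dots,a_n\in\Z$ on $S$. The bundle $G\times_SV=\bigoplus L^{\otimes a_j}$ is trivialized by $[g,v]\mapsto(gS,gv)$, so its total Chern class is
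\begin{equation}\label{chern}
\prod_j(1+a_je)=1.
\end{equation}

If $S\not\leq G'$, take for $V$ a character of the torus $G/G'$ which is nontrivial on $S$. Then \eqref{chern} gives $e=0$.

If $S\leq G'$, then $H^1G\to H^1S$ factors through $H^1G'=0$, so $e\neq0$. Take $V=\fg\otimes\CC$. Its nonzero weights come in pairs $\pm a$, and there is at least one pair, since $G'$ has finite center. Now \eqref{chern} reads $\prod_{a_j>0}(1-a_j^2e^2)=1$, and the terms of degree four give $e^2=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tri}]
Regard $e$ as an endomorphism of the finite-dimensional space $H^*(G/S)$. The Gysin sequence gives a short exact sequence
\begin{equation}\label{gysin}
0\longrightarrow\coker e\longrightarrow H^*G\longrightarrow\ker e\longrightarrow0 .
\end{equation}
The outer terms have the same dimension, which is $2^{r-1}$ by Theorem~\ref{hopf}. Moreover $h(G/S)=\dim\ker e+\dim\im e$, and $\im e\leq\ker e$ because $e^2=0$. With Lemma~\ref{dim}, this proves \eqref{key}:
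\[
|N|\ \leq\ q(G,S)\ =\ 1+\frac{\dim\im e}{\dim\ker e}\ \leq\ 2,
\]
where the first inequality is an equality if and only if $(G,S)$ is isotropy-formal.

If $S$ is reflected, then $|N|=2$ and equality holds throughout. So the pair is isotropy-formal and $e\neq0$. If $S$ is not reflected, then $|N|=1$, so the pair is isotropy-formal if and only if $e=0$. Lemma~\ref{euler} converts these conditions on $e$ into those of the statement.
\end{proof}

\subsection{Classification of reflected circles}

What is left is a question about Weyl groups.

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{tri} we may assume $S\leq G'$, and must decide when $S$ is reflected. Let $\sum v_j\in\bigoplus\fk_j=\fg'$ span $\fs$. As $G$ acts on $\fg'$ through the full product $\prod\Ad K_j$, this vector is conjugate to its negative if and only if each $v_j$ is conjugate to $-v_j$ under $K_j$. Equivalently, a topological generator of each $S_j$ is conjugate to its inverse, and such a conjugacy can be realized in the Weyl group. This proves the criterion.

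To obtain the table, fix a simple factor, with Cartan subalgebra $\ft$ and Weyl group $W$. We must find the $W$-invariant set
\[
R=\{v\in\ft: -v\in Wv\}.
\]

\emph{Type $A_n$.} Here $W$ permutes the diagonal entries of $v$, which are proportional to the weights on $\CC^{n+1}$. So the condition is $J=-J$.

\emph{Type $D_m$.} Here $W$ acts on $\R^m$ by permutations and even numbers of sign changes. For even $m$ it contains $-1$, so $R=\ft$. In particular, any circle lying in a subgroup of type $D_{2n}$ is reflected, which shows the conditions in the last two rows are sufficient. For odd $m$, the product of the coordinates is a $W$-invariant odd function, so it vanishes on $R$. Each $v\in R$ thus has a zero coordinate, and so lies in a subalgebra $\mathfrak{so}(2m-2)$, of type $D_{m-1}$.

For the other types, let $C$ be a closed chamber and $w_0\in W$ the element with $w_0C=-C$. The isometry $\sigma=-w_0$ preserves the roots and $C$, so it permutes the simple roots by an automorphism of the Dynkin diagram. For $v\in C$, the only point of $C$ in the orbit of $-v$ is $\sigma v$. Hence $R\cap C=F\cap C$, where $F$ is the fixed space of $\sigma$. As $F\subseteq R$, it follows that
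\[
R=\bigcup_{w\in W}wF.
\]

\emph{Types $B_n$, $C_n$, $G_2$, $F_4$, $E_7$, $E_8$.} These diagrams have no nontrivial automorphism, so $R=F=\ft$.

\emph{Type $E_6$.} Conjugation cannot invert the center $\Z/3$ of the simply-connected group, so $w_0\neq-1$. Thus $\sigma$ is the nontrivial symmetry of the diagram. This has four orbits on the nodes, so $\dim F=4$. The trivalent node and its neighbors determine a subgroup of type $D_4$, whose Cartan subalgebra $U\leq\ft$ is also four-dimensional, and lies in $R$ by the case $D_4$. A real vector space is not a finite union of proper subspaces, so $U$ is contained in some $wF$, and then $U=wF$. Therefore $R=\bigcup_{w\in W}wU$, and every reflected circle lies in a conjugate of this subgroup.
\end{proof}

\begin{remark}
Characters separate conjugacy classes, so a topological generator of $S$ is conjugate to its inverse just if every representation of $G$ restricts to a self-dual representation of $S$. Thus Proposition~\ref{tri} also gives Fok's form of the criterion for semisimple $G$~\cite[Thm.~1.2]{Fok}.
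\end{remark}

\appendix
\section{The ring $H^*(G/S)$ of Leray and Koszul}\label{sec:ring}

The ring structure we have avoided follows from the same calculation and one further classical result, due to Samelson~\cite{Sa}: for $G$ compact and connected, $H^*G$ is the exterior algebra $\Lambda P$ on its primitive elements, and for a closed, connected subgroup $K$, the image of $H^*(G/K)\to H^*G$ is $\Lambda\wP$ for a graded subspace $\wP\leq P$. We apply this to the projection $\pi\colon G\to G/S$, keeping the notation of Section~\ref{sec:circle}.

\begin{theorem}[{Leray, Koszul; see \cite[App.~A]{Ca}}]
The subspace $\wP$ has codimension one in $P$.
\begin{enumerate}
\item If $S\not\leq G'$, then $\wP=\ker(P\to H^*S)$ and $\pi^*$ is an isomorphism onto $\Lambda\wP$.
\item If $S\leq G'$, then $P/\wP$ lies in degree $3$ and $H^*(G/S)\cong\Lambda\wP\otimes\Q[e]/(e^2)$.
\end{enumerate}
\end{theorem}

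\begin{proof}
By \eqref{gysin}, the algebra $\Lambda\wP\cong\coker e$ has dimension $2^{r-1}$, so $\wP$ is a hyperplane. If $S\not\leq G'$, then $e=0$, so $\pi^*$ is injective. As $\pi$ is constant on $S$, the space $\wP$ lies in the hyperplane $\ker(P\to H^*S)$, and so equals it.

Suppose $S\leq G'$. Lifts of a homogeneous basis of $\wP$ have odd degree, so they generate a subalgebra $B\leq H^*(G/S)$ mapping isomorphically onto $\Lambda\wP$. Since $\ker\pi^*=(e)$ and $e^2=0$, we have $H^*(G/S)=B\oplus eB$. Let $d$ be the degree of $P/\wP$, so that the top class $b$ of $B$ has degree $\dim G-d$. As $e\neq0$, the Gysin sequence shows $\pi^*$ is onto in degree one, so $d\geq3$. But $G/S$ is a closed, orientable manifold, so $B\oplus eB$ is nonzero in degree $\dim G-1$. This forces $d=3$ and $eb\neq0$. Every nonzero ideal of the exterior algebra $B$ contains $b$, so multiplication by $e$ is injective on $B$, as required.
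\end{proof}

{\footnotesize
\begin{thebibliography}{BtD85}

\bibitem[BH58]{BH}
A.~Borel and F.~Hirzebruch.
Characteristic classes and homogeneous spaces, I.
\emph{Amer. J. Math.} 80 (1958), 458--538.

\bibitem[Bor53]{Bo53}
A.~Borel.
Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts.
\emph{Ann. of Math. (2)} 57 (1953), 115--207.

\bibitem[Bor60]{Bo60}
A.~Borel et al.
\emph{Seminar on transformation groups}.
Ann. of Math. Stud. 46, Princeton Univ. Press, 1960.

\bibitem[BtD85]{BtD}
T.~Br\"ocker and T.~tom Dieck.
\emph{Representations of compact Lie groups}.
Grad. Texts in Math. 98, Springer, 1985.

\bibitem[Car19]{Ca}
J.~D. Carlson.
Equivariant formality of isotropic torus actions.
\emph{J. Homotopy Relat. Struct.} 14 (2019), 199--234.
First posted on arXiv in October 2014.

\bibitem[CF18]{CF}
J.~D. Carlson and C.-K. Fok.
Equivariant formality of isotropy actions.
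\emph{J. Lond. Math. Soc.} (2018). arXiv:1511.06228.

\bibitem[CH22]{CH}
J.~D. Carlson and C.~He.
Equivariant formality of corank-one isotropy actions and products of rational spheres.
arXiv:2204.00135.

\bibitem[Fok26]{Fok}
C.-K. Fok.
Equivariant formality and representation theory.
arXiv:2609.00448.

\bibitem[GN16]{GN}
O.~Goertsches and S.~H. Noshari.
Equivariant formality of isotropy actions on homogeneous spaces defined by Lie group automorphisms.
\emph{J. Pure Appl. Algebra} 220 (2016), 2017--2028.

\bibitem[Hat02]{Ha}
A.~Hatcher.
\emph{Algebraic topology}.
Cambridge Univ. Press, 2002.

\bibitem[Hop40]{Ho40}
H.~Hopf.
\"Uber den Rang geschlossener Liescher Gruppen.
\emph{Comment. Math. Helv.} 13 (1940), 119--143.

\bibitem[Hop41]{Ho41}
H.~Hopf.
\"Uber die Topologie der Gruppen-Mannigfaltigkeiten und ihre Verallgemeinerungen.
\emph{Ann. of Math. (2)} 42 (1941), 22--52.

\bibitem[Kos47]{Ko}
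J.-L. Koszul.
Sur l'homologie des espaces homog\`enes.
\emph{C. R. Acad. Sci. Paris} 225 (1947), 477--479.

\bibitem[Ler46]{Le}
J.~Leray.
Structure de l'anneau d'homologie d'une repr\'esentation.
\emph{C. R. Acad. Sci. Paris} 222 (1946), 1419--1422.

\bibitem[MS74]{MS}
J.~W. Milnor and J.~D. Stasheff.
\emph{Characteristic classes}.
Ann. of Math. Stud. 76, Princeton Univ. Press, 1974.

\bibitem[Sam41]{Sa}
H.~Samelson.
Beitr\"age zur Topologie der Gruppen-Mannigfaltigkeiten.
\emph{Ann. of Math. (2)} 42 (1941), 1091--1137.

\bibitem[ST95]{ST}
H.~Shiga and H.~Takahashi.
Remarks on equivariant cohomology of homogeneous spaces.
Technical report 17, Tech. Univ. Nagaoka, 1995.

\bibitem[Tay15]{Ta}
J.~Taylor.
MathOverflow answer, 2015. \url{http://mathoverflow.net/q/203386}.

\end{thebibliography}
}
\end{document}
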